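\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ima}{\operatorname{Im}}

\title{The Best Khinchin Constant for Rademacher Chaos\\ at Small Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
More than forty years ago, Szarek and Haagerup found the best constant in Khinchin's inequality $\|f\|_2 \le K\|f\|_p$ for linear forms in random signs. The same problem for forms of degree $d$ has remained open. We solve it for every $d$ when $0<p\le 1/(600\,d\log 2d)$: the best constant is $2^{d(1/p-1/2)}$, and we find all extremal polynomials. For all $0<p\le 1$ we show that the best constant is at most $2^{d/p}$, which improves the bound that follows from work of Ivanisvili and Tkocz when $p<0.61$.
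\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $x_1,x_2,\ldots$ be independent uniform signs, and write $x_S=\prod_{i\in S}x_i$. A \emph{Rademacher chaos of order $d$} is a finite sum $f=\sum_{|S|=d}\hat f(S)x_S$ with real coefficients. For $0<p<2$, put $\|f\|_p=(\E|f|^p)^{1/p}$, and let $K_{p,d}$ be the least constant such that
\[
\|f\|_2\le K_{p,d}\,\|f\|_p
\]
for every chaos of order $d$, in any number of variables. Szarek \cite{Szarek} proved that $K_{1,1}=\sqrt2$, and Haagerup \cite{Haagerup} proved that $K_{p,1}=2^{1/p-1/2}$ for $0<p\le1.847\ldots$. Determining $K_{p,d}$ for larger $d$ is a long-standing problem. Pe\l czy\'nski conjectured that $K_{1,2}=2$ (see \cite{IT}), and the natural extension of his conjecture is the following.

\begin{conjecture}
\label{conj:main}
For all $d\ge1$ and $0<p\le1$, we have $K_{p,d}=2^{d(1/p-1/2)}$.
\end{conjecture}

Conjecture~\ref{conj:main} is a quantitative form of a counting statement. The chaoses of order $d$ form the $d$th eigenspace of the Hamming scheme, and by the Schwartz--Zippel lemma a nonzero vector in this space is nonzero on at least a $2^{-d}$ fraction of the cube. Letting $p\to0$ in the conjecture recovers exactly this bound. The polynomial $(x_1+x_2)(x_3+x_4)\cdots(x_{2d-1}+x_{2d})$ is extremal for both statements, and it shows that $K_{p,d}\ge2^{d(1/p-1/2)}$.

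More generally, put $x_0=1$, and let $\cP_d$ be the set of polynomials
\[
c\prod_{k=1}^d\,(x_{i_k}+\sigma_kx_{j_k}),\qquad c\in\mathbb R,\quad \sigma_k=\pm1,
\]
where the pairs $\{i_k,j_k\}$ are the $d$ edges of a forest on $\{0,1,2,\ldots\}$. The set $\cP_0$ consists of the constants. The signs $x_{i_k}x_{j_k}$ are independent, so a nonzero member of $\cP_d$ has constant modulus on a set of measure $2^{-d}$ and vanishes elsewhere. It involves at most $2d$ variables.

The case $d=1$ has several proofs \cite{Haagerup,LO,Szarek,TT}, and its stability has recently been determined \cite{Xie}. For general $d$, the known upper bounds come from hypercontractivity. Bonami's inequality \cite{Bonami} gives $\|f\|_2\le e^d\|f\|_1$ for all polynomials of degree at most $d$ \cite[Chapter~9]{ODonnell}, and Eskenazis and Ivanisvili \cite{EI} replaced $e$ by $2.69076$. Ivanisvili and Tkocz \cite{IT} proved that $K_{1,d}\le e^{d/2}$, which by H\"older's inequality yields
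\begin{equation}
\label{eq:old}
K_{p,d}\le e^{d(1/p-1/2)}\qquad(0<p\le1).
\end{equation}
To our knowledge, no value of $K_{p,d}$ with $d\ge3$ was known.

Our main result proves Conjecture~\ref{conj:main} in every order for small $p$. It does not require $f$ to be homogeneous. Throughout, polynomials are real and multilinear, and logarithms are natural.

\begin{theorem}
\label{thm:exact}
Let $d\ge1$ and $0<p\le 1/(600\,d\log2d)$. Every polynomial $f$ of degree at most $d$ satisfies
\[
\|f\|_2\le2^{d(1/p-1/2)}\|f\|_p,
\]
with equality if and only if $f\in\cP_d$. In particular, $K_{p,d}=2^{d(1/p-1/2)}$.
\end{theorem}

Our second result covers the whole range of the conjecture, with a loss of $\sqrt2$ in the base. It improves \eqref{eq:old} whenever $p<2(1-\log2)=0.613\ldots$, and it shows that $K_{p,d}^{\,p/d}\to2$ as $p\to0$, uniformly in $d$.

\begin{theorem}
\label{thm:uniform}
Let $0<p\le1$, let $f$ have degree at most $d$, and let $f_d=\sum_{|S|=d}\hat f(S)x_S$. Then
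\[
\E|f|^p\ge2^{-d}\,\|f_d\|_2^p.
\]
In particular, $2^{d(1/p-1/2)}\le K_{p,d}\le2^{d/p}$.
\end{theorem}

We do not prove Conjecture~\ref{conj:main} in full. Our exact result stops far short of $p=1$, and at $p=1$ we do not improve on \cite{IT}.

Theorem~\ref{thm:uniform} is proved in Sections~\ref{sec:triangular} and~\ref{sec:singular}. The remaining sections are independent of these two. They derive Theorem~\ref{thm:exact} from a stability theorem for the Schwartz--Zippel lemma: a polynomial outside $\cP_d$ has noticeably more than a $2^{-d}$ fraction of large values.

\section{Triangular Matrices}
\label{sec:triangular}

This section proves one inequality for block triangular matrices. For a square complex matrix $N$ with singular values $s_j$, write $\|N\|_{S_p}=(\sum_js_j^p)^{1/p}$. Inequalities of the following kind, with a constant in front of the last term, go back to Haagerup and Pisier \cite{HP} and Xu \cite{Xu}. We need the constant to be exactly $1$.

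\begin{lemma}
\label{lem:corner}
Let $0<p\le1$, and let $a,b,c$ be square matrices of the same size. Then
\[
\left\|\begin{pmatrix}a&b\\0&c\end{pmatrix}\right\|_{S_p}^2\ge
\left\|\begin{pmatrix}a&0\\0&c\end{pmatrix}\right\|_{S_p}^2+\|b\|_{S_p}^2 .
\]
\end{lemma}

We use a standard consequence of Nevanlinna's representation theorem \cite[Section~V.4]{Bhatia}. Let $\Omega=\mathbb C\setminus(-\infty,0]$. Suppose that $H$ is analytic on $\Omega$, real on $(0,\infty)$, and satisfies $\Ima H(\tau)\ge0$ when $\Ima\tau>0$. Then there are $\beta\ge0$ and a positive measure $\rho$ such that
\[
H'(\tau)=\beta+\int_{(-\infty,0]}\frac{d\rho(s)}{(\tau-s)^2}\qquad(\tau>0).
\]
Hence,
\begin{equation}
\label{eq:pick}
H'(\tau)\ge\beta=\lim_{u\to+\infty}H(u)/u\qquad(\tau>0).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
We may assume that $b\ne0$. Put $\alpha=p/2\le1/2$, and define
\[
N_t=\begin{pmatrix}a&tb\\0&c\end{pmatrix},\qquad
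Q(\tau)=\begin{pmatrix}a^*a&a^*b\\ \tau b^*a&c^*c+\tau b^*b\end{pmatrix}.
\]
Let $\mu_j(\tau)$ be the eigenvalues of $Q(\tau)$. For $t\ge0$, the matrices $Q(t^2)$ and $N_t^*N_t$ have the same eigenvalues.

Fix $\lambda>0$. Taking a Schur complement, and using $1-a(\lambda+a^*a)^{-1}a^*=\lambda(\lambda+aa^*)^{-1}$, we find that
\begin{equation}
\label{eq:det}
\det(\lambda+Q(\tau))=\det(\lambda+Q(0))\prod_k\bigl(1+\tau\gamma_k(\lambda)\bigr),
\end{equation}
where the $\gamma_k(\lambda)$ are the eigenvalues of the nonzero positive semidefinite matrix
\[
\lambda\,(\lambda+c^*c)^{-1/2}\,b^*(\lambda+aa^*)^{-1}b\,(\lambda+c^*c)^{-1/2}.
\]
The right side of \eqref{eq:det} does not vanish for $\tau\in\Omega$. Thus no $\mu_j(\tau)$ lies in $(-\infty,0)$, and we may define
\[
G(\tau)=\sum_j\mu_j(\tau)^\alpha\qquad(\tau\in\Omega\cup\{0\})
\]
with principal powers. Each summand lies in the sector $|\arg z|\le\alpha\pi$. This sector is a convex cone because $\alpha\le1/2$, so $G(\tau)$ lies in it as well.

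Next, for $\tau\in\Omega$ we have
\begin{equation}
\label{eq:logs}
\sum_j\Log\Bigl(1+\frac{\mu_j(\tau)}\lambda\Bigr)
=\sum_j\Log\Bigl(1+\frac{\mu_j(0)}\lambda\Bigr)+\sum_k\Log\bigl(1+\tau\gamma_k(\lambda)\bigr).
\end{equation}
Indeed, both sides are continuous on the connected set $\Omega$, they have the same exponential by \eqref{eq:det}, and both are real at $\tau=1$. For $\mu\notin(-\infty,0)$, we have the identity
\[
\mu^\alpha=\frac{\alpha\sin\pi\alpha}{\pi}\int_0^\infty\Log\Bigl(1+\frac\mu\lambda\Bigr)\lambda^{\alpha-1}\,d\lambda .
\]
Integrating \eqref{eq:logs} therefore gives
\begin{equation}
\label{eq:G}
G(\tau)=G(0)+\frac{\alpha\sin\pi\alpha}{\pi}\int_0^\infty\sum_k\Log\bigl(1+\tau\gamma_k(\lambda)\bigr)\lambda^{\alpha-1}\,d\lambda .
\end{equation}
For $\tau$ in a compact subset of $\Omega$, we have $|\Log(1+\tau\gamma)|\le C\log(1+\gamma)$ for all $\gamma\ge0$. So the integral converges locally uniformly, and $G$ is analytic on $\Omega$. By \eqref{eq:G}, the function $G$ is positive on $(0,\infty)$, and $\Ima G(\tau)$ has the same strict sign as $\Ima\tau$ elsewhere. In particular, $0<\arg G(\tau)\le\alpha\pi$ when $\Ima\tau>0$.

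It follows that \eqref{eq:pick} applies to $H=G^{1/\alpha}$. Since $H(t^2)=\|N_t\|_{S_p}^2$, the limit in \eqref{eq:pick} is $\|b\|_{S_p}^2$. Integrating \eqref{eq:pick} over $(0,1)$ yields $\|N_1\|_{S_p}^2-\|N_0\|_{S_p}^2\ge\|b\|_{S_p}^2$.
\end{proof}

\section{Bounds from Singular Values}
\label{sec:singular}

Here we prove Theorem~\ref{thm:uniform}. We attach a matrix to $f$, and we bound its singular values from above by the values of $f$ and from below by the coefficients of $f$.

Let $f$ be a polynomial in $x_1,\ldots,x_n$. For a $2\times2$ matrix $Z$, let $Z_S$ be the $n$-fold tensor product with $Z$ in the positions of $S$ and the identity elsewhere. Define
\[
B(f)=\sum_S\hat f(S)E_S,\qquad\text{where }E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
If $f$ is homogeneous of degree $d$, then $B(f)$ is a weighted inclusion matrix between sets whose sizes differ by $d$. Algebras of this type appear in Kemp's work on noncommutative holomorphic spaces \cite{Kemp}.

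\begin{lemma}
\label{lem:upper}
If $f$ has degree at most $d$ and $p>0$, then $2^{-n}\|B(f_d)\|_{S_p}^p\le\E|f|^p$.
\end{lemma}

\begin{proof}
For $t\in\mathbb C$, put
\[
Z(t)=\begin{pmatrix}0&1\\t^2&0\end{pmatrix},\qquad M(t)=\sum_S\hat f(S)\,t^{d-|S|}Z(t)_S .
\]
The entries of $M(t)$ are polynomials in $t$, and $M(0)=B(f_d)$. When $|t|=1$, the matrix $X=Z(t)/t$ is Hermitian with eigenvalues $1$ and $-1$, and $M(t)=t^d\sum_S\hat f(S)X_S$. The singular values of $M(t)$ are then the $2^n$ numbers $|f(x)|$.

The product of the $k$ largest singular values of $M(t)$ is the operator norm of its $k$th exterior power, whose entries are also polynomials in $t$. By the maximum principle, the product of the $k$ largest singular values of $B(f_d)$ is at most the product of the $k$ largest values of $|f|$. As this holds for every $k$, the sums of $p$th powers compare in the same direction \cite[Section~II.3]{Bhatia}.
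\end{proof}

\begin{lemma}
\label{lem:lower}
If $0<p\le1$, then $2^{-2n/p}\|B(f)\|_{S_p}^2\ge\sum_S2^{-2|S|/p}\hat f(S)^2$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $f=u+x_1v$, where $u$ and $v$ are polynomials in the other $n-1$ variables. Then
\[
B(f)=\begin{pmatrix}B(u)&B(v)\\0&B(u)\end{pmatrix},
\]
so Lemma~\ref{lem:corner} gives $\|B(f)\|_{S_p}^2\ge2^{2/p}\|B(u)\|_{S_p}^2+\|B(v)\|_{S_p}^2$. Multiply by $2^{-2n/p}$ and apply the induction hypothesis to $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:upper}, and Lemma~\ref{lem:lower} applied to $f_d$,
\[
\|f\|_p^2\ge2^{-2n/p}\|B(f_d)\|_{S_p}^2\ge2^{-2d/p}\|f_d\|_2^2.\qedhere
\]
\end{proof}

\section{Bounds from Counting}
\label{sec:counting}

The goal of this section is Lemma~\ref{lem:finite}. It says that a polynomial with few large values is uniformly close to $\cP_d$, with an error that depends on the number of variables. It is a robust analogue, over the reals, of the gap after the minimum weight of a Reed--Muller code \cite{KT}. For the related problem of minimum supports of eigenfunctions, see \cite{SV}.

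All polynomials in this section are in the variables $x_1,\ldots,x_n$, where $n\ge1$. We begin with a robust version of the usual proof of the Schwartz--Zippel lemma.

\begin{lemma}
\label{lem:sz}
If $f$ has degree at most $d$ and $\Prob(|f|>1)<2^{-d}$, then $\|f\|_\infty\le3(3n)^d$.
\end{lemma}

\begin{proof}
Assume $f\neq0$. Put $\lambda=3n$, and choose $S$ to maximize $\lambda^{|S|}|\hat f(S)|$, so that $|S|\le d$. Fix the variables outside $S$. The average of $x_Sf$ over the variables in $S$ is $\sum_{T\supseteq S}\hat f(T)x_{T\setminus S}$. By the choice of $S$, its modulus is at least
\[
|\hat f(S)|\bigl(2-(1+1/\lambda)^n\bigr)\ge(2-e^{1/3})|\hat f(S)|>|\hat f(S)|/2 .
\]
Hence $\Prob(|f|>|\hat f(S)|/2)\ge2^{-d}$, which forces $|\hat f(S)|<2$. Consequently,
\[
\|f\|_\infty\le\sum_T|\hat f(T)|\le2\lambda^d(1+1/\lambda)^n\le3\lambda^d.\qedhere
\]
\end{proof}

For linear polynomials we use Erd\H os's antichain argument \cite{Erdos}.

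\begin{lemma}
\label{lem:linear}
Let $\ell=\sum_{i\in I}a_ix_i$, where $I\subseteq\{0,\ldots,n\}$, and let $t>0$. If $\Prob(|\ell|>t)<5/8$, then $\|\ell-\ell'\|_\infty\le2nt$, where $\ell'$ is either $0$ or of the form $c(x_i\pm x_j)$ with distinct $i,j\in I$.
\end{lemma}

\begin{proof}
If $|I|\le1$, then $|\ell|$ is a constant that is at most $t$, and we take $\ell'=0$. Otherwise, note that the distribution of $|\ell|$ does not change if $x_0$ is also a random sign.

Suppose that three coefficients exceed $t$ in modulus. We may take them to be positive. Once the other signs are fixed, the patterns of these three signs for which $|\ell|\le t$ form an antichain. There are at most $3$ such patterns out of $8$, contrary to the hypothesis.

So if $|a_i|\ge|a_j|$ are the two largest moduli, the remaining moduli sum to at most $(n-1)t$. Since $|\ell|\le t$ at some point, we have $|a_i|-|a_j|\le nt$. Take $\ell'=a_i(x_i+\sigma x_j)$, where $\sigma=\pm1$ satisfies $\sigma a_ia_j\ge0$.
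\end{proof}

\begin{lemma}
\label{lem:finite}
If $f$ has degree at most $d$ and $\Prob(|f|>1)<\frac54\,2^{-d}$, then there is $\psi\in\cP_d$, in the variables $x_1,\ldots,x_n$, such that
\[
\|f-\psi\|_\infty\le\Lambda_d:=(20n)^{d+1}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ take $\psi=f$. Let $d\ge1$. We may assume that $\|f\|_\infty>\Lambda_d$, since otherwise $\psi=0$ works.

\emph{Step 1: locating the large values.} There is a point where $|f|\le1$, and it is joined to a maximum of $|f|$ by a path of at most $n$ edges of the cube. Hence for some $i$, the polynomial $v=\partial f/\partial x_i$ satisfies
\[
\|v\|_\infty\ge\frac{\Lambda_d-1}{2n}\ge9\Lambda_{d-1}.
\]
Every edge in direction $i$ has an endpoint where $|f|\ge|v|$. Therefore $\Prob(|v|>1)\le2\,\Prob(|f|>1)<\frac54\,2^{-(d-1)}$. By induction, there is $\varphi\in\cP_{d-1}$ with $\|v-\varphi\|_\infty\le\Lambda_{d-1}$.

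Let $V$ be the support of $\varphi$. As $|\varphi|$ is constant on $V$, we have $|v|\ge7\Lambda_{d-1}$ on $V$ and $|v|\le\Lambda_{d-1}$ off $V$. Since $v$ does not depend on $x_i$, the set $V$ is a union of edges in direction $i$. Each of them contains a point where $|f|>1$. As $V$ has measure $2^{-(d-1)}$, these points have measure at least $2^{-d}$, and so
\begin{equation}
\label{eq:off}
\Prob(|f|>1,\ x\notin V)<\tfrac14\,2^{-d}.
\end{equation}

Order the edges of the forest of $\varphi$ by repeatedly deleting a leaf other than $0$. Then $\varphi$ is a multiple of $\ell_1\cdots\ell_{d-1}$, where
\[
\ell_k=\tfrac12(x_{i_k}+\sigma_kx_{j_k}),\qquad i_k\ne0,
\]
and $x_{i_k}$ does not occur in any later factor. The set $\{\ell_k=0\}$ has measure $1/2$ and is disjoint from $V$. On it, $f$ is a polynomial of degree at most $d$ in $n-1$ independent signs. By \eqref{eq:off} and Lemma~\ref{lem:sz}, we have $|f|\le L:=3(3n)^d$ on this set. Thus $|f|\le L$ everywhere off $V$.

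\emph{Step 2: dividing by the factors.} Put $g_0=f$. For $1\le k\le d-1$, write $g_{k-1}=u+x_{i_k}w$ with $u$ and $w$ independent of $x_{i_k}$, and put $g_k=2w$ and $r_k=u-\sigma_kx_{j_k}w$. Then
\begin{equation}
\label{eq:divide}
g_{k-1}=\ell_kg_k+r_k .
\end{equation}
Here $g_k$ has degree at most $d-k$, and neither $g_k$ nor $r_k$ involves $x_{i_1},\ldots,x_{i_k}$.

Let $W_k$ be the set where at least one of $\ell_{k+1},\ldots,\ell_{d-1}$ vanishes. We claim that $|g_k|\le2^kL$ on $W_k$. For $k=0$ this is Step~1. Assume it for $k-1$. To evaluate $r_k$, we may choose $x_{i_k}$ so that $\ell_k=0$. The resulting point lies in $W_{k-1}$, so \eqref{eq:divide} gives $\|r_k\|_\infty\le2^{k-1}L$. To evaluate $g_k$ on $W_k$, we may instead choose $x_{i_k}$ so that $|\ell_k|=1$, without leaving $W_k\subseteq W_{k-1}$. Then $|g_k|\le|g_{k-1}|+|r_k|\le2^kL$, as claimed.

Iterating \eqref{eq:divide}, we obtain
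\begin{equation}
\label{eq:factor}
\|f-\ell_1\cdots\ell_{d-1}\,\ell\|_\infty\le2^{d-1}L,
\end{equation}
where $\ell=g_{d-1}$ is a linear combination of the $x_j$ with $j\in I:=\{0,\ldots,n\}\setminus\{i_1,\ldots,i_{d-1}\}$.

\emph{Step 3: the last factor.} Conditioned on $V$, the variables $x_j$ with $j\in I\setminus\{0\}$ are independent uniform signs, and $|\ell_1\cdots\ell_{d-1}|=1$. With $t=2^dL$, it follows from \eqref{eq:factor} that
\[
\Prob(|\ell|>t)\le\Prob(|f|>1\mid V)<2^{d-1}\cdot\tfrac54\,2^{-d}=\tfrac58 .
\]
Take $\ell'$ from Lemma~\ref{lem:linear}, and put $\psi=\ell_1\cdots\ell_{d-1}\ell'$. Each tree of our forest contains exactly one element of $I$, so an edge between two elements of $I$ creates no cycle. Hence $\psi\in\cP_d$. Finally,
\[
\|f-\psi\|_\infty\le2^{d-1}L+2n\,2^dL\le8n(6n)^d\le\Lambda_d.\qedhere
\]
\end{proof}

The constant $5/4$ cannot be increased, as is shown by large multiples of $(x_1+x_2+x_3+x_4)\prod_{k=3}^{d+1}(x_{2k-1}+x_{2k})$.

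\section{Bounds from Averaging}
\label{sec:averaging}

We now remove the dependence on the number of variables. Write $\dist(f,\cP_d)=\min_{\psi\in\cP_d}\|f-\psi\|_2$. The minimum exists because, up to renaming variables that do not occur in $f$, the set $\cP_d$ is a finite union of lines. The outcome of this section is the following stability theorem.

\begin{theorem}
\label{thm:stable}
Let $d\ge1$, and let $f\notin\cP_d$ have degree at most $d$. Then
\[
\Prob\Bigl(|f|>(2d)^{-50d}\dist(f,\cP_d)\Bigr)\ge\tfrac98\,2^{-d}.
\]
\end{theorem}

We average over random subcubes obtained by identifying variables up to sign. This device is familiar from the local correction of polynomials; see, for example, \cite{ABPSS}. Let $h(1),\ldots,h(n)$ be independent random elements of a finite set $Y$, and let $\xi_1,\ldots,\xi_n$ be uniform signs, independent of each other and of $h$. For a polynomial $F$ in $x_1,\ldots,x_n$, define
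\[
F^*(y)=F(\xi_1y_{h(1)},\ldots,\xi_ny_{h(n)}),\qquad y\in\{-1,1\}^Y.
\]
The degree of $F^*$ is at most that of $F$.

We will use Bonami's inequality \cite{Bonami}, \cite[Chapter~9]{ODonnell} in two forms:
\begin{equation}
\label{eq:bonami}
\sum_U s^{|U|}\hat G(U)^2\le\|G\|_{1+s}^2\quad(0\le s\le1),\qquad
\|F\|_q\le(q-1)^{d/2}\|F\|_2\quad(q\ge2).
\end{equation}
The first holds for every $G$, and the second for $F$ of degree at most $d$.

\begin{lemma}
\label{lem:variance}
Suppose that $F$ has degree at most $d$, and that $\Prob(h(i)=j)\le1/m$ for all $i$ and $j$, where $m\ge2d^3$. Then $\|F^*\|_2^2$ has mean $\|F\|_2^2$ and variance at most $110\,d^3\|F\|_2^4/m$.
\end{lemma}

\begin{proof}
Put $G=F^2$. Call a set $U$ \emph{balanced} if $h$ takes each value an even number of times on $U$. Averaging over $y$ gives
\[
\|F^*\|_2^2=\sum_{U\text{ balanced}}\hat G(U)\,\xi_U .
\]
So the mean is $\hat G(\emptyset)=\|F\|_2^2$, and the variance is $\sum_{U\ne\emptyset}\hat G(U)^2\,\Prob(U\text{ is balanced})$.

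Only sets with $|U|=2k$ and $1\le k\le d$ contribute. A balanced set splits into pairs on each of which $h$ is constant, so
\[
\Prob(U\text{ is balanced})\le\frac{(2k-1)!!}{m^k}\le\Bigl(\frac{2d}m\Bigr)^k\le\frac{2d^3}m\,d^{-|U|}.
\]
By \eqref{eq:bonami},
\[
\sum_Ud^{-|U|}\hat G(U)^2\le\|F\|_{2+2/d}^4\le(1+2/d)^{2d}\|F\|_2^4\le e^4\|F\|_2^4 .
\]
The lemma follows because $2e^4<110$.
\end{proof}

\begin{lemma}
\label{lem:reduce}
Let $f$ have degree at most $d$, and let $\varepsilon=\dist(f,\cP_d)>0$. There is a random polynomial $g$ of degree at most $d$, in at most $72000\,d^5$ variables, with the following properties.
\begin{enumerate}
\item[(i)] The value of $g$ at an independent uniform point has the same distribution as $f$.
\item[(ii)] With probability at least $9/10$, we have $\dist(g,\cP_d)\ge\varepsilon/(30\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $A$ of variables, put $I(A)=\sum_{S\cap A\ne\emptyset}\hat f(S)^2$. This set function is subadditive. Let $\gamma=\varepsilon^2/(200d)$. Choose disjoint sets $A_1,A_2,\ldots$ greedily, each inclusion-minimal subject to $I(A_j)\ge\gamma$, until the remaining variables form a set with $I<\gamma$. By minimality and subadditivity, each $A_j$ is either a singleton or satisfies $I(A_j)<2\gamma$.

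\emph{Case 1: at most $2d$ sets are chosen.} Let $J$ be the union of the chosen singletons, and let $J^c$ be the set of all other variables. Then $|J|\le2d$ and
\[
I(J^c)<(4d+1)\gamma\le\varepsilon^2/40 .
\]
Obtain $g$ by assigning random signs to the variables of $J^c$, so that (i) holds. Let $\bar f$ be the average of $f$ over these variables. Then $\E\|g-\bar f\|_2^2=\|f-\bar f\|_2^2=I(J^c)$. Hence $\|f-\bar f\|_2\le\varepsilon/6$, and by Markov's inequality $\|g-\bar f\|_2\le\varepsilon/2$ with probability at least $9/10$. In that event, $\dist(g,\cP_d)\ge\varepsilon/3$.

\emph{Case 2: at least $2d+1$ sets are chosen.} Keep $A_1,\ldots,A_{2d+1}$, and let $A_0$ contain all other variables. Let $Y$ be a disjoint union of sets $Y_0,\ldots,Y_{2d+1}$ of size $m=18000\,d^4$, so that $|Y|\le72000\,d^5$. For $i\in A_j$, let $h(i)$ be uniform in $Y_j$. Put $g=f^*$. The random signs $\xi_i$ ensure (i).

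Fix $j\ge1$. Let $F_j$ be the sum of the terms of $f$ that involve a variable of $A_j$, so that $\|F_j\|_2^2\ge\gamma$. Let $G_j$ be the sum of the terms of $g$ that involve a variable of $Y_j$. Then $G_j=F_j^*-R_j$, where $R_j$ is the image of those terms of $F_j$ in which all variables of $Y_j$ cancel. For a given term, this requires a fixed one of its variables in $A_j$ to collide with another, which has probability at most $d/m$. Since the $\xi_S$ are orthonormal,
\[
\E\|R_j\|_2^2\le(d/m)\|F_j\|_2^2 .
\]
By Markov's inequality, Chebyshev's inequality and Lemma~\ref{lem:variance},
\[
\Prob\bigl(\|R_j\|_2>\tfrac14\|F_j\|_2\bigr)\le\frac{16d}m,\qquad
\Prob\bigl(\|F_j^*\|_2<\tfrac34\|F_j\|_2\bigr)\le\frac{575d^3}m .
\]
Thus, with probability at least $1-3d\cdot600d^3/m=9/10$, we have $\|G_j\|_2\ge\sqrt\gamma/2$ for all $1\le j\le2d+1$.

Any $\psi\in\cP_d$ involves at most $2d$ variables, so it avoids one of $Y_1,\ldots,Y_{2d+1}$, say $Y_j$. In the above event,
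\[
\|g-\psi\|_2\ge\|G_j\|_2\ge\sqrt\gamma/2\ge\varepsilon/(30\sqrt d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $\varepsilon=\dist(f,\cP_d)$ and $\theta=(2d)^{-50d}\varepsilon$. Take $g$ from Lemma~\ref{lem:reduce}, and regard it as a polynomial in $N=72000\,d^5$ variables. Since $20N\le(2d)^{21}$ and $30\sqrt d<(2d)^5$, we have
\[
(20N)^{d+1}\theta<\varepsilon/(30\sqrt d).
\]
The uniform norm dominates the $L^2$ norm. So whenever the event in (ii) occurs, the conclusion of Lemma~\ref{lem:finite} fails for $g/\theta$. It follows that $|g|>\theta$ on at least a $\frac54\,2^{-d}$ fraction of its cube. By (i),
\[
\Prob(|f|>\theta)\ge\tfrac9{10}\cdot\tfrac54\,2^{-d}=\tfrac98\,2^{-d}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}
\label{sec:final}

It remains to convert the extra large values supplied by Theorem~\ref{thm:stable} into a gain in the $p$th moment.

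\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Equality holds for the members of $\cP_d$. Suppose that $f\notin\cP_d$, and normalize so that $\|f\|_2=1$. We must show that
\[
\E|f|^p>K:=2^{-d}\,2^{pd/2}.
\]
Put $\varepsilon=\dist(f,\cP_d)\in(0,1]$, $\theta=(2d)^{-50d}\varepsilon$ and $\eta=(2d)^{-51d}$. Then
\begin{equation}
\label{eq:theta}
2^{-d}\theta^p\ge(\varepsilon\eta)^pK .
\end{equation}
Since $\log1000\le10\,d\log2d$, our assumption on $p$ gives $p\log(1000/\eta)\le61/600<\log(9/8)$. That is,
\begin{equation}
\label{eq:eta}
(\eta/1000)^p>8/9 .
\end{equation}

If $\varepsilon\ge1/1000$, then Theorem~\ref{thm:stable}, \eqref{eq:theta} and \eqref{eq:eta} yield
\[
\E|f|^p\ge\tfrac98\,2^{-d}\theta^p\ge\tfrac98\,(\eta/1000)^pK>K .
\]

Now let $\varepsilon<1/1000$. Write $f=\varphi+r$, where $\varphi$ is a nearest point of $\cP_d$. As $\cP_d$ is closed under scalar multiplication, $r$ is orthogonal to $\varphi$. Hence $\|r\|_2=\varepsilon$ and $\|\varphi\|_2=\kappa:=\sqrt{1-\varepsilon^2}$. Let $V$ be the support of $\varphi$. It has measure $2^{-d}$, and on it $|\varphi|=M:=2^{d/2}\kappa$.

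Because $(1-t)^p\ge1-t$ for $0\le t\le1$, we have $|f|^p\ge M^p(1-|r|/M)$ on $V$. By Cauchy--Schwarz, $\E[\,|r|\mathbf 1_V]\le2^{-d/2}\varepsilon$. Therefore
\begin{equation}
\label{eq:on}
\E\bigl[|f|^p\mathbf 1_V\bigr]\ge K\kappa^p(1-\varepsilon/\kappa)\ge K(\kappa-\varepsilon)\ge K(1-2\varepsilon).
\end{equation}
On the other hand, by Theorem~\ref{thm:stable} the points outside $V$ at which $|f|>\theta$ have measure at least $\frac18\,2^{-d}$. We have $\eta^p>8/9$ by \eqref{eq:eta}, and $\varepsilon^p\ge\sqrt\varepsilon>31\varepsilon$. So \eqref{eq:theta} gives
\begin{equation}
\label{eq:outside}
\E\bigl[|f|^p\mathbf 1_{V^c}\bigr]\ge\tfrac18(\varepsilon\eta)^pK>3\varepsilon K .
\end{equation}
Adding \eqref{eq:on} and \eqref{eq:outside} shows that $\E|f|^p>(1+\varepsilon)K$.

Finally, $\cP_d$ contains the chaos $\prod_{k=1}^d(x_{2k-1}+x_{2k})$, so $K_{p,d}=2^{d(1/p-1/2)}$.
\end{proof}

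\end{document}
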